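\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[ruled, vlined, linesnumbered]{algorithm2e}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\T}{\mathcal{T}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\nos}{\operatorname{nos}}

\title{A short proof of $D$-competitiveness for the Multilevel Aggregation Problem with Deadlines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We revisit the online multi-level aggregation problem with deadlines (MLAPD) on a tree with $D$ levels. McMahan \cite{McM} showed by a recursive charging argument that his algorithm \textsc{Waterfall} is $D$-competitive. Ahmadian et al.\ \cite{Dual} recently obtained the same ratio for a close variant by dual fitting.

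We give a short, self-contained proof that covers both algorithms. It consists of one telescoping sum and one potential function, the total current price of the late nodes. It shows that the algorithm spends no more on any one level of the tree than an optimal schedule spends in total.
\end{abstract}

\section{Introduction}

A truck that must drive to a town today can take along parcels for nearby villages, even if those parcels are not due until next week. This may save a later trip. It may also be wasted effort, if an urgent parcel for the same village turns up tomorrow. The \textit{multi-level aggregation problem with deadlines} (MLAPD) of Bienkowski et al.\ \cite{OG} asks how to make such decisions online when the road network is a tree. Requests appear at the nodes, each with a deadline, and are satisfied by paying for subtrees that contain the root.

The best competitive ratio known in terms of the number of levels $D$ is $D$ itself, first achieved by McMahan's algorithm \textsc{Waterfall} \cite{McM}. The algorithm is simple: every node of a service gets a budget equal to its cost, and spends it on the most urgent requests below it. The existing analyses are harder, because they trace this money through several generations of nodes and across different services. We show that it is enough to look at one service at a time.

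\subsection{Our Contributions}

We give a new proof of the main theorem of \cite{McM}, for the same algorithm, with the same ratio and no additive constant. \textsc{Waterfall} keeps a \textit{price} for every node, which is the part of its cost that has not yet been paid. Call the price of the path to the request that triggers a service the \textit{fee} of that service, and let $Y$ be the sum of all fees. We prove that
\[
\text{cost of \textsc{Waterfall} on any one level} \;\le\; Y \;\le\; \OPT .
\]

Passing through $Y$ is not new. Ahmadian et al.\ \cite{Dual} prove $\ALG \le D\cdot Y$ and $Y \le \OPT$ for their variant, and the second inequality is the hard one. Our contribution is a direct proof of it (Lemma~\ref{lem:fees}), using the total price of the late nodes as a potential. The proof uses no phases, critically overdue nodes, indirect investments, dual solution, or induction over the tree.

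\subsection{Related Work}

Bienkowski et al.\ \cite{OG} gave a $D^2 2^D$-competitive algorithm for MLAPD, and Buchbinder et al.\ \cite{BFNT} improved the ratio to $O(D)$ using recursive budgets. Azar and Touitou \cite{AT} combined budgets with partial payments that persist between services, and obtained $O(D^2)$ for the more general problem with delay costs. Lin and Turoczy \cite{LT} gave an $e(D+1)$-competitive algorithm for MLAPD, as well as a bound in terms of caterpillar dimension. The preprint of their paper notes that they could not confirm the correctness of \cite{McM}. For $D=2$ the optimal ratio is $2$ \cite{JRP}.

There are two earlier proofs of the ratio $D$. McMahan \cite{McM} divides the history of each node into phases, defines investments between occurrences of nodes transitively, and charges them to critically overdue nodes. This takes six lemmas, four of them by induction on levels. Ahmadian et al.\ \cite{Dual} construct a solution to the dual of a configuration LP in hindsight, by a recursive charging procedure. They then verify its feasibility through a time-dependent packing of the dual variables into the nodes. Their method also gives ratio $2D$ for delay costs, which we do not treat.

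Besides the quantity $Y$, we borrow three ideas. Late nodes are taken from \cite{McM}, which builds on \cite{OG}. The observation that a node which leaves a request behind has spent its budget on more urgent requests is used in \cite{BFNT,McM,Dual}. Conservation of budget from level to level, which underlies Lemma~\ref{lem:levels}, appears in some form in the same three papers. We prove everything that we use.

\section{Preliminaries}

\paragraph{Multi-level aggregation problem.} We are given a tree $\T$ with root $r$ and positive node costs $c$. The \textit{level} of a node is the number of nodes on its path to the root, and the \textit{depth} $D$ is the largest level. The subtree rooted at $v$ is $\T_v$. For a function $f$ on nodes and a set $U$ of nodes, we write $f(U)=\sum_{u\in U}f(u)$.

There are finitely many requests. A request $\rho$ is located at a node, and it has an arrival time $a_\rho$, at which it is revealed, and a deadline $d_\rho\ge a_\rho$. Let $P_\rho$ be the set of nodes on the path from $r$ to its location. A \textit{service} transmits a subtree $S$ containing $r$ at some time $t$. It costs $c(S)$ and satisfies every $\rho$ with $P_\rho\subseteq S$ and $a_\rho\le t\le d_\rho$. A schedule must satisfy all requests. We write $\ALG$ for the online schedule and $\OPT$ for a fixed optimal one, and also for their costs. A request is \textit{pending} if it has arrived and $\ALG$ has not yet satisfied it.

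\paragraph{Late nodes.} We process the arrivals and the services of both schedules as one chronological sequence of events. At equal times, arrivals come first, then services of $\OPT$, then services of $\ALG$. At any point between events, let $\nos(v)$ be the time of the next unprocessed service of $\OPT$ that contains $v$, or $\infty$ if there is none. A node $v$ is \textit{late} if $\T_v$ holds a pending request $\gamma$ with $d_\gamma<\nos(v)$. A service containing a descendant $u$ of $v$ also contains $v$, so $\nos(u)\ge\nos(v)$. Therefore:
\begin{equation}\label{eq:late}
\text{if $\gamma$ is pending in $\T_v$ and $d_\gamma<\nos(v)$, then all nodes of $P_\gamma\cap\T_v$ are late.}
\end{equation}

\section{Arbitrary Trees}

We first recall \textsc{Waterfall} from \cite{McM}, and then analyze it.

\paragraph{Falls.} Each node $u$ has a price $p(u)$, initially $c(u)$, which carries over from one service to the next. To \textit{buy} a set of nodes means to add them to the service under construction and reset their prices to their costs. Whenever a pending request reaches its deadline, Algorithm~\ref{alg:waterfall} is run. Lines 3--10 are called the \textit{fall} of $v$. Ties are broken arbitrarily, and requests due at the same time are handled one after another. Every request is thus satisfied by its deadline.

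\begin{algorithm}[ht]
\caption{\textsc{Waterfall}, when a pending request $\rho$ reaches its deadline}\label{alg:waterfall}
\DontPrintSemicolon
$S\gets\varnothing$; buy $P_\rho$\;
\ForEach{node $v$ that joins $S$, in order of joining}{
  $b\gets c(v)$\;
  \ForEach{pending request $\gamma$ in $\T_v$, in order of deadline}{
    $Q\gets P_\gamma\setminus S$\;
    \eIf{$p(Q)\le b$}{
      $b\gets b-p(Q)$; buy $Q$\;
    }{
      multiply all prices in $Q$ by the same factor $1-b/p(Q)$\;
      end the fall of $v$\;
    }
  }
}
transmit $S$\;
\end{algorithm}

\paragraph{Payments.} We say that buying a node \textit{pays} it its current price, and that lowering a price in line 9 pays the node the amount of the decrease. Thus line 7 pays $p(Q)$ in total, and line 9 pays the whole remaining budget $b$. The only payment not made by a fall is the one in line 1. Its amount $y=p(P_\rho)$, at the prices before the service, is the \textit{fee} of the service. Let $Y$ be the sum of the fees of all services. Prices always satisfy $0\le p(u)\le c(u)$.

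\begin{theorem}[McMahan \cite{McM}]\label{thm:main}
On every tree of depth $D$, \textsc{Waterfall} satisfies $\ALG\le D\cdot\OPT$.
\end{theorem}

The proof sums the price changes over two sets of nodes. Summing over the top $k$ levels bounds the cost of level $k$ by $Y$. Summing over the late nodes bounds $Y$ by $\OPT$.

\subsection{ALG's Structure}

We need three facts about a single service.

\begin{lemma}\label{lem:facts}
Consider a service $S$ of $\ALG$. Let $p$ and $p'$ be the prices before and after it, and let $x(u)$ be the total paid to $u$ during it.
\begin{enumerate}
\item[(a)] For every node $u$, we have $x(u)\le p(u)$ and $p'(u)=p(u)-x(u)+c(u)\mathbf{1}_{u\in S}$.
\item[(b)] The fall of $v\in S$ pays at most $c(v)$, and only to proper descendants of $v$.
\item[(c)] Suppose that $v\in S$ and that a request $\gamma$ in $\T_v$ is still pending after the service. Then the fall of $v$ pays exactly $c(v)$. Each node it pays lies in $P_\beta\cap\T_v$ for some request $\beta$ in $\T_v$ that was pending before the service and has $d_\beta\le d_\gamma$.
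\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $u\notin S$, then $p'(u)=p(u)-x(u)\ge0$. If $u\in S$, then $u$ is bought once and is not paid afterwards, so $x(u)=p(u)$ and $p'(u)=c(u)$.

(b) The budget is $c(v)$, and $v$ and its ancestors are already in $S$ when the fall starts.

(c) The fall did not execute line 7 for $\gamma$, since $\gamma$ remains pending. So it ended at $\gamma$ or at a request earlier in its order, and there line 9 paid out the rest of the budget.
\end{proof}

\begin{lemma}\label{lem:levels}
Let $C_k$ be the total cost of the level-$k$ nodes over all services of $\ALG$, counted with multiplicity. Then $C_k\le Y$.
\end{lemma}

\begin{proof}
Let $X$ be the total paid to nodes of level at most $k$ during the whole run. Summing Lemma~\ref{lem:facts}(a) over these nodes and all services shows that their total price changes by $C_1+\dots+C_k-X$. This change is at most $0$, because prices start at their maximum. By Lemma~\ref{lem:facts}(b), every payment to these nodes comes from a fee or from the fall of a node of level less than $k$, and those falls pay at most $C_1+\dots+C_{k-1}$. Hence
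\[
C_1+\dots+C_k\;\le\;X\;\le\;Y+C_1+\dots+C_{k-1}. \qedhere
\]
\end{proof}

\subsection{Charging the Fees}

Buying a node resets its price. If the node stays late, this raises the total price of the late nodes. The point of the next proof is that the node's own fall cancels the increase.

\begin{lemma}\label{lem:fees}
$Y\le\OPT$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the current set of late nodes, and define
\[
\Phi=p(\Lambda).
\]
Initially $\Phi=0$, and always $\Phi\ge0$. So it suffices to show that an arrival does not change $\Phi$, that a service $O$ of $\OPT$ raises it by at most $c(O)$, and that a service of $\ALG$ lowers it by at least its fee.

\medskip\noindent\textit{A request $\gamma$ arrives.} An unprocessed service of $\OPT$ satisfies $\gamma$, so $\nos(v)\le d_\gamma$ for all $v\in P_\gamma$. Thus $\gamma$ makes no node late, and $\Phi$ is unchanged.

\medskip\noindent\textit{$\OPT$ transmits $O$.} The value $\nos(v)$ changes only for $v\in O$, so only nodes of $O$ can become late. Thus $\Phi$ rises by at most $p(O)\le c(O)$.

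\medskip\noindent\textit{$\ALG$ transmits $S$, triggered by $\rho$, with fee $y$.} Let $p,p',x$ be as in Lemma~\ref{lem:facts}, and let $\Lambda$ and $\Lambda'$ be the sets of late nodes before and after the service. The service only removes pending requests, so $\Lambda'\subseteq\Lambda$. We claim that
\begin{equation}\label{eq:key}
x(\Lambda)\;\ge\;y+c(S\cap\Lambda').
\end{equation}
The current time is $d_\rho$, and all services of $\OPT$ up to this time have been processed, so $d_\rho<\nos(r)$. By \eqref{eq:late}, $P_\rho\subseteq\Lambda$, so the whole fee is paid to $\Lambda$. Next let $v\in S\cap\Lambda'$. Some request $\gamma$ in $\T_v$ with $d_\gamma<\nos(v)$ is still pending after the service. By Lemma~\ref{lem:facts}(c), the fall of $v$ pays $c(v)$, all of it along paths from $v$ to requests $\beta$ with $d_\beta\le d_\gamma<\nos(v)$. By \eqref{eq:late}, these paths lie in $\Lambda$. Adding the fee and the payments of these falls gives \eqref{eq:key}.

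Now apply Lemma~\ref{lem:facts}(a), then $\Lambda'\subseteq\Lambda$ with $p-x\ge0$, and finally \eqref{eq:key}:
\[
p'(\Lambda')\;=\;(p-x)(\Lambda')+c(S\cap\Lambda')\;\le\;(p-x)(\Lambda)+c(S\cap\Lambda')\;\le\;p(\Lambda)-y. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:levels} and~\ref{lem:fees}, $\ALG=C_1+\dots+C_D\le D\cdot Y\le D\cdot\OPT$.
\end{proof}

\subsection{Remarks}

The proof of the theorem is complete, and does not depend on the following remarks.

\paragraph{Other algorithms.} Beyond line 1 and the bounds $0\le p\le c$, the proof used only Lemma~\ref{lem:facts}. The order of the falls is therefore irrelevant, and so is the way a partial payment is divided along a path. In the deadline algorithm of \cite{Dual}, a node always pays the first missing node on the path to the most urgent unsatisfied request below it. It continues until its budget or the requests run out, and each newly bought node starts its own fall at once. With $p(u)$ the unpaid part of the cost of $u$, this rule satisfies (a)--(c), so our proof applies to it unchanged.

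\paragraph{Fractional schedules.} Dual fitting bounds $Y$ by the optimum of the LP relaxation, and the potential does so too. Let $\OPT$ consist of finitely many weighted services, such that those satisfying any given request have total weight at least $1$. If $\T_v$ has no pending request, put $\lambda(v)=0$. Otherwise put $\lambda(v)=\max\{0,1-w\}$, where $w$ is the weight of the unprocessed services of $\OPT$ that contain $v$ and occur by the earliest pending deadline in $\T_v$. Take $\Phi=\sum_v\lambda(v)p(v)$.

An arrival raises no $\lambda(v)$, and a service $O$ of weight $z$ raises $\Phi$ by at most $z\,c(O)$. At a service of $\ALG$, the new values satisfy $\lambda'\le\lambda$, and $\lambda=1$ on $P_\rho$. If $v\in S$ and $\lambda'(v)>0$, then by Lemma~\ref{lem:facts}(c) the fall of $v$ pays $c(v)$ to nodes $u$ with $\lambda(u)\ge\lambda'(v)$. Thus \eqref{eq:key} becomes $\sum_u\lambda(u)x(u)\ge y+\sum_{v\in S}\lambda'(v)c(v)$, and $\Phi$ drops by at least $y$ as before.

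\paragraph{Tightness.} Ahmadian et al.\ \cite{Dual} show that the ratio $D$ is tight for their algorithm. For \textsc{Waterfall}, take a path $r=v_1,\dots,v_D$ with unit costs. At each time $1,\dots,N$, issue a request at $r$ that is due at once, and for each $i\ge2$ a request at $v_i$ that is due at time $N+i$. In every service the fall of each $v_i$ with $i<D$ buys $v_{i+1}$, so $\ALG=DN$. Transmitting only $r$ at times $1,\dots,N-1$ and the whole path at time $N$ costs $N+D-1$. The ratio of these costs tends to $D$.

\section{Conclusions}

The factor $D$ in the analysis of \textsc{Waterfall} has a single source: each level costs at most $\OPT$, and there are $D$ levels. The example above shows that all levels can approach this bound together, so a better ratio needs a different algorithm. To our knowledge, it is still open whether a ratio independent of $D$ is possible. It would also be interesting to know whether a similar potential gives a short proof of the $2D$ bound of \cite{Dual} for delay costs.

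\end{document}
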